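\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bsc}{\boldsymbol{c}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsg}{\boldsymbol{\gamma}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\allowdisplaybreaks

\begin{document}

\title{Digital nets and sequences that are well-separated\\ for boxes of every shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

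{\small
\noindent\textbf{Keywords:} Quasi-Monte Carlo, digital net, linear scrambling, mesh ratio, global function field

\noindent\textbf{AMS subject classifications:} 11K36, 11K45, 11J61, 52C17\par}

\begin{abstract}
Dick, Goda and Suzuki proved that the two-dimensional Larcher--Pillichshammer nets are well-separated under every digital shift. We prove a separation theorem of optimal order in every dimension and for boxes of all shapes at once. Every Sobol', Faure or Niederreiter sequence in a prime base, and more generally every Halton-type sequence from a global function field, has a linear scrambling which, under every digital shift, satisfies
\[ |n-n'|\prod_{j=1}^d\|x_{n,j}-x_{n',j}\|\ge c>0\qquad (n\ne n'). \]
The $t$-value is unchanged. The mesh ratio of any run of consecutive points is then bounded by a single constant for all weighted maximum norms and all coordinate projections. Some structure is necessary: in every odd prime base there is a digital $(0,2)$-sequence with no such scrambling.
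\end{abstract}

\sloppy

\section{Introduction}

A digital net spreads its points evenly over $b$-adic boxes of every shape, but this does not prevent two points from lying very close together on opposite sides of a box boundary. Dick, Goda and Suzuki \cite{DGS} asked which digital nets are nevertheless \emph{quasi-uniform}, that is, have comparable covering and separation radii. Their positive result concerns the Larcher--Pillichshammer $(0,m,2)$-nets: under any digital shift, a square of area a small constant times $b^{-m}$ contains at most one point, even on the torus. They left higher dimensions open. A recent preprint of Gr\"unschlo\ss{} \cite{Gr26} announces low-discrepancy quasi-uniform digital sequences in every dimension.

Quasi-uniformity is a statement about cubes, whereas the net property treats all boxes of a given volume alike. One may therefore ask whether a digital net can be separated for \emph{all shapes simultaneously}. This is exactly what a design needs if it is to remain quasi-uniform when the length scales of the variables, or the set of active variables, are not known in advance. For a sequence $(\bsx_n)_{n\ge0}$ in $[0,1]^d$, the natural form of the requirement is
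\begin{equation}\label{eq:hyp}
|n-n'|\prod_{j=1}^d\|x_{n,j}-x_{n',j}\|\ge c\qquad\text{for all } n\ne n',
\end{equation}
where $c>0$ and $\|\cdot\|$ is the distance to the nearest integer. The condition is restrictive. A two-dimensional Kronecker sequence satisfies it if and only if its generator is a counterexample to Littlewood's conjecture.

We obtain two results. The first and main one, Theorem~\ref{thm:main}, states that every Halton-type sequence from a global function field over a prime field has a linear scrambling that satisfies \eqref{eq:hyp} under all digital shifts. This class contains the sequences of Sobol', Faure and Niederreiter, as well as sequences with $t=O(d)$. Scrambling does not change the $t$-value. In particular, for every prime $b$ and $2\le s\le b+1$, there are digital $(0,m,s)$-nets for which, under any digital shift, every toroidal box with sides $b^{-c_1},\dots,b^{-c_s}\ge b^{-m}$ and
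\[ c_1+\dots+c_s\ge m+O(1) \]
contains at most one point. The theorem of \cite{DGS} is a statement of this kind for $s=2$ and $c_1\approx c_2$. The condition on $c_1+\dots+c_s$ is optimal up to the additive constant, and $(0,m,s)$-nets with $m\ge2$ do not exist for $s>b+1$.

The second result, Theorem~\ref{thm:negative}, shows that the conclusion fails for general digital $(t,d)$-sequences, already for $t=0$ and $d=2$. The dimension is fixed throughout, and we do not obtain a good dependence of $c$ on $d$.

Section~\ref{sec:prelim} fixes the notation and reviews earlier work. Section~\ref{sec:positive} relates \eqref{eq:hyp} to mesh ratios, reduces it to a condition on the generating matrices, and verifies that condition by means of a Diophantine inequality in positive characteristic. Section~\ref{sec:negative} contains the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digital nets and sequences}

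Let $b$ be a prime, and identify $\FF_b$ with $\{0,\dots,b-1\}$. A \emph{digit vector} $(y_1,y_2,\dots)^\top\in\FF_b^{\NN}$ represents the number $\sum_i y_ib^{-i}\in[0,1]$. For an integer $n=n_0+n_1b+\cdots\ge0$ we write $\vec n=(n_0,n_1,\dots)^\top$.

\begin{definition}
Let $C_1,\dots,C_d$ be infinite matrices over $\FF_b$, and let $\vec\delta_1,\dots,\vec\delta_d$ be digit vectors. The \emph{digital sequence} generated by $C_1,\dots,C_d$ with \emph{digital shift} $(\vec\delta_j)_j$ consists of the points $\bsx_n$, $n\ge0$, whose $j$-th coordinate $x_{n,j}$ has the digit vector $C_j\vec n+\vec\delta_j$. It is a \emph{digital $(t,d)$-sequence} if, whenever $c_1+\dots+c_d\le m-t$, the first $c_j$ rows of the matrices $C_j$, cut to their first $m$ entries, are together linearly independent.
\end{definition}

We allow columns with infinitely many nonzero entries. As usual in this setting, equidistribution properties refer to the digit vectors.

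The \emph{associated net} $Q_m\subset[0,1)^{d+1}$ has $b^m$ points, indexed by $0\le n<b^m$. Its coordinate $0$ has the digits $(n_{m-1},\dots,n_0)$, and the digits of its coordinate $j\ge1$ are the first $m$ entries of $C_j\vec n$. A digital shift of $Q_m$ adds a fixed vector of $\FF_b^m$ in each of the $d+1$ coordinates. For a digital $(t,d)$-sequence and $m\ge t$, the set $Q_m$ is a digital $(t,m,d+1)$-net; see \cite[Chapter~4]{DP10}.

\begin{definition}
A \emph{linear scrambling} of the sequence generated by $C_1,\dots,C_d$ is a sequence generated by $L_1C_1U,\dots,L_dC_dU$, where the $L_j$ are nonsingular lower triangular matrices and $U$ is a nonsingular upper triangular matrix.
\end{definition}

These are the scramblings of \cite{M98,FT02}. They preserve the digital $(t,d)$-property, because the upper left $m\times m$ block of $L_jC_jU$ is the product of the corresponding blocks. The factor $U$ only reorders the first $b^m$ points, for each $m$.

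\subsection{Quasi-uniformity in weighted norms}

Let $\bsg\in[0,\infty)^d$ be a nonzero vector of weights. For a list $P$ of at least two points in $[0,1]^d$, the covering radius, separation radius and mesh ratio are
\begin{gather*}
h_{\bsg}(P)=\sup_{\bsx\in[0,1]^d}\min_{\bsy\in P}\max_j\gamma_j|x_j-y_j|,\qquad
q_{\bsg}(P)=\frac12\min_{\bsx,\bsy}\max_j\gamma_j|x_j-y_j|,\\
\rho_{\bsg}(P)=h_{\bsg}(P)/q_{\bsg}(P)\in(0,\infty].
\end{gather*}
In $q_{\bsg}$, the minimum runs over points of $P$ with different indices. Replacing $|\cdot|$ by $\|\cdot\|$ gives the toroidal quantities $h_{\bsg,T}$, $q_{\bsg,T}$ and $\rho_{\bsg,T}$. A family of point sets is quasi-uniform in the sense of \cite{DGLPS,DGS} if $\rho_{\bsg}$ is bounded on it for $\bsg=(1,\dots,1)$. The weights $\bsg\in\{0,1\}^d$ give the mesh ratios of the coordinate projections.

For $\bsc=(c_j)_j$ with integers $c_j\ge0$, we call a point set \emph{toroidally $\bsc$-separated} if every half-open box on the torus with side lengths $b^{-c_j}$ contains at most one of its points. In \cite{DGS} this is required only of the boxes whose endpoints are multiples of $b^{-c_j-1}$, so our condition implies theirs. A family of $(t,m,s)$-nets is \emph{well-separated} in their sense if it is $(k_m,\dots,k_m)$-separated with $k_m\le m/s+O(1)$.

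\subsection{Some known results}

Nets with large minimum distance were studied by Gr\"unschlo\ss{} and Keller \cite{GK09}. It is proved in \cite{DGS} that all digital shifts of the Larcher--Pillichshammer nets are toroidally separated, in the sense used there, with $k_m=\lceil m/2\rceil+1$. On the other hand, the two-dimensional Sobol' sequence \cite{G24,Su25,Hu} and the Faure $(0,b)$-sequence \cite{DGS} are not quasi-uniform. For random linear scramblings of binary digital nets, Suzuki \cite{Su26} showed, under a coincidence condition, that the mesh ratio is $O(\log N)$ in probability. We know the preprint \cite{Gr26} only through its title and its citation in \cite{Hu}. In view of it, we claim no novelty for the existence of digital sequences that are quasi-uniform in one fixed norm.

Two earlier results are close in form to \eqref{eq:hyp}. Levin \cite{Le15} calls a sequence \emph{admissible} if it satisfies the analogue of \eqref{eq:hyp} in which differences are taken digit by digit and measured by their leading nonzero digit. He proves that Niederreiter and Halton-type sequences are admissible. That condition does not see carries, and the Sobol' sequence shows that it does not imply quasi-uniformity. For real distances, lattices from totally real number fields give $N$-point sets in the cube with $\prod_j|x_j-y_j|\ge c/N$; see Broucke, Matolcsi and R\'ev\'esz \cite{BMR26}, who use them to answer a question of Gowers. That construction does not produce digital nets.

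\section{Hyperbolically separated sequences}\label{sec:positive}

\subsection{Basic concepts and properties}

\begin{definition}
A sequence in $[0,1]^d$ is \emph{hyperbolically separated} with constant $c>0$ if it satisfies \eqref{eq:hyp}.
\end{definition}

The next lemma shows that a product bound is the right condition for quasi-uniformity in all weighted norms.

\begin{lemma}\label{lem:mesh}
The following hold.
\begin{enumerate}
\item[\normalfont(i)] Suppose that a digitally shifted digital $(t,d)$-sequence is hyperbolically separated with constant $c$. Then every list $P$ of $N\ge2$ consecutive points satisfies
\[ \max\{\rho_{\bsg}(P),\rho_{\bsg,T}(P)\}\le 4b^{t+d+1}/c\qquad\text{for all }\bsg. \]
\item[\normalfont(ii)] If a list $P$ of $N\ge2$ points satisfies $\rho_{\bsg}(P)\le\rho<\infty$ for all $\bsg$, then any two of its points satisfy $\prod_j|x_j-y_j|\ge\rho^{-d}/N$.
\end{enumerate}
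\end{lemma}

\begin{proof}
(i) Both mesh ratios are at most $h_{\bsg}(P)/q_{\bsg,T}(P)$. For $r>0$ put $V(r)=\prod_j\min(1,r/\gamma_j)$, where $r/0=\infty$. Note that
\begin{equation}\label{eq:V}
V(ar)\ge aV(r)\qquad\text{if } a\ge1\text{ and }V(ar)<1.
\end{equation}
Choose $r_0$ with $V(r_0)=1/N$. If two points of $P$ have weighted toroidal distance $r<r_0$, then \eqref{eq:hyp} gives $r>0$ and $V(r)\ge c/N$, so $r\ge cr_0$ by \eqref{eq:V}. As $c\le1$, we obtain $q_{\bsg,T}(P)\ge cr_0/2$.

It remains to show that $h_{\bsg}(P)\le r:=2b^{t+d+1}r_0$. This is clear if $V(r)=1$. Otherwise $V(r)\ge2b^{t+d+1}/N$ by \eqref{eq:V}. Define $m\ge0$ by $2b^m\le N<2b^{m+1}$, so that the indices of $P$ include a block $\{kb^m,\dots,(k+1)b^m-1\}$. Let $c_j\ge0$ be the least integer with $b^{-c_j}\le r/\gamma_j$. Then
\[ b^{-c_1-\dots-c_d}\ge b^{-d}V(r)>b^{t-m}. \]
Hence every choice of the first $c_j$ digits in each coordinate $j$ occurs within the block, and $h_{\bsg}(P)\le r$.

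(ii) Taking unit vectors for $\bsg$ shows that $x_j\ne y_j$ for all $j$. Now take $\gamma_j=1/|x_j-y_j|$. Then $q_{\bsg}(P)\le1/2$, so $h_{\bsg}(P)\le\rho/2$. Thus the unit cube is covered by $N$ boxes of volume $\rho^d\prod_j|x_j-y_j|$.
\end{proof}

\subsection{An algebraic criterion}

A \emph{carry word} is a finite word of the form $(0,\dots,0,\varepsilon,\dots,\varepsilon)$ with $\varepsilon\in\FF_b$, where either part may be empty. The following observation is familiar; compare \cite[Section~3]{Su25} and \cite[Lemma~3.2]{Hu}.

\begin{lemma}\label{lem:carry}
Let $k\ge0$ be an integer.
\begin{enumerate}
\item[\normalfont(i)] Let $0\le X,X'<b^k$ be integers with $X-X'\equiv0$ or $\pm1\pmod{b^k}$. Then the difference in $\FF_b^k$ of their digit strings, read from the most significant digit, is a carry word.
\item[\normalfont(ii)] Let $x,x'$ have the digit vectors $\vec y,\vec y\,'$. If $\|x-x'\|<b^{-k}$, then the first $k$ entries of $\vec y-\vec y\,'$ form a carry word.
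\end{enumerate}
\end{lemma}

\begin{proof}
Adding $1$ modulo $b^k$ increases each digit of a final segment by $1$ modulo $b$, and leaves the other digits unchanged. This proves (i). For (ii), let $X,X'$ be the integers formed by the first $k$ digits. Both $b^kx-X$ and $b^kx'-X'$ lie in $[0,1]$. Hence the distance from $X-X'$ to the nearest multiple of $b^k$ is less than $2$, and (i) applies.
\end{proof}

\begin{definition}\label{def:carry}
The matrices $C_1,\dots,C_d$ satisfy the \emph{carry condition} with parameter $\kappa\in\NN$ if the following holds for every $m\ge1$ and every nonzero vector $\vec z=(z_0,\dots,z_{m-1},0,0,\dots)^\top$. Whenever $0\le c_0\le m$ and $c_1,\dots,c_d\ge0$ are such that
\begin{itemize}
\item $(z_{m-1},\dots,z_{m-c_0})$ is a carry word, and
\item for $1\le j\le d$, the first $c_j$ entries of $C_j\vec z$ form a carry word,
\end{itemize}
we have $c_0+c_1+\dots+c_d<m+\kappa$.
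\end{definition}

\begin{lemma}\label{lem:criterion}
Suppose that the carry condition holds with parameter $\kappa$. Then, under every digital shift, the sequence is hyperbolically separated with constant $b^{-\kappa-d}$, and $Q_m$ is toroidally $\bsc$-separated for all $\bsc\in\{0,\dots,m\}^{d+1}$ with $c_0+\dots+c_d\ge m+\kappa$.
\end{lemma}

\begin{proof}
For $n\ne n'$ put $\vec z=\vec n-\vec n\,'$. The digit vectors of $x_{n,j}$ and $x_{n',j}$ differ by $C_j\vec z$, whatever the shift. Two points in a half-open box with sides $b^{-c_j}$ have toroidal distance less than $b^{-c_j}$ in coordinate $j$. So the claim on $Q_m$ follows from Lemma~\ref{lem:carry}(ii).

For the sequence, define $k\ge0$ by $b^{k-1}<|n-n'|\le b^k$, and take $m\ge k$ with $n,n'<b^m$. The integers $\lfloor n/b^k\rfloor$ and $\lfloor n'/b^k\rfloor$ differ by at most $1$, so Lemma~\ref{lem:carry}(i) allows us to take $c_0=m-k$. Therefore any integers $c_j\ge0$ with $\|x_{n,j}-x_{n',j}\|<b^{-c_j}$ satisfy $c_1+\dots+c_d\le k+\kappa-1$. The value $c_j=0$ is always permitted, so each $c_j$ has a largest permitted value. Choosing these values gives
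\[ \prod_{j=1}^d\|x_{n,j}-x_{n',j}\|\ge\prod_{j=1}^db^{-c_j-1}\ge b^{1-k-\kappa-d}>\frac{b^{-\kappa-d}}{|n-n'|}. \qedhere \]
\end{proof}

\subsection{Scrambled Halton-type sequences}

We refer to \cite{Ro02,St09} for function fields. Let $K$ be a global function field of genus $g$ with full constant field $\FF_b$. For a place $\pp$, let $v_\pp$ be the normalized valuation, $K_\pp$ the completion, and $|x|_\pp=b^{-v_\pp(x)\deg\pp}$.

Let $d\ge1$, and let $\pp_0,\dots,\pp_d$ be distinct places with $\deg\pp_0=1$ and $e_j=\deg\pp_j$. The functions with no pole outside $\pp_0$ have an $\FF_b$-basis $w_0,w_1,\dots$ with pole orders $0=\nu_0<\nu_1<\cdots$ at $\pp_0$. By the Weierstrass gap theorem,
\begin{equation}\label{eq:gap}
\nu_r\le r+g,\quad\text{and every integer }\nu\ge2g\text{ is one of the }\nu_r.
\end{equation}
For $1\le j\le d$, let $\OO_j$ be the valuation ring of $K_{\pp_j}$ and $\mm_j$ its maximal ideal. Let $\ell_{j,1},\ell_{j,2},\dots$ be $\FF_b$-linear forms on $\OO_j$ such that, for each $k$, the first $ke_j$ of them induce an isomorphism $\OO_j/\mm_j^k\to\FF_b^{ke_j}$.

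\begin{definition}
The digital sequence generated by the matrices $C_j=(\ell_{j,i}(w_r))_{i\ge1,\,r\ge0}$, $1\le j\le d$, is called a \emph{Halton-type sequence}.
\end{definition}

This is the construction of Niederreiter and Yeo \cite{NY13}, with a free choice of local coordinates. By the Riemann--Roch theorem it gives a digital $(t,d)$-sequence with $t=g+\sum_j(e_j-1)$.

The classical sequences arise from $K=\FF_b(x)$, the infinite place $\pp_0$, and $w_r=x^r$. For the Faure sequence, $\ell_{j,i}(f)$ is the coefficient of $(x-j+1)^{i-1}$ in $f$. For Sobol' and Niederreiter sequences, $\pp_j$ corresponds to an irreducible polynomial $p_j$. The value of $\ell_{j,i}$ at a polynomial $f$ is then the coefficient of $x^{-1}$ in the expansion at infinity of $fy_{j,i}/p_j^{\lceil i/e_j\rceil}$, for suitable polynomials $y_{j,i}$; see \cite[Section~8.1]{DP10}.

\begin{theorem}\label{thm:main}
Every Halton-type sequence has a linear scrambling that satisfies the carry condition, with a parameter $\kappa$ depending only on $K$ and $\pp_0,\dots,\pp_d$. Consequently, this scrambling has the following properties under every digital shift.
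\begin{enumerate}
\item[\normalfont(i)] For all $n\ne n'$,
\[ |n-n'|\prod_{j=1}^d\|x_{n,j}-x_{n',j}\|\ge b^{-\kappa-d}. \]
\item[\normalfont(ii)] For all $m\ge1$, the net $Q_m$ is toroidally $\bsc$-separated for every $\bsc\in\{0,\dots,m\}^{d+1}$ with $c_0+\dots+c_d\ge m+\kappa$.
\item[\normalfont(iii)] For every list $P$ of at least two consecutive points and every $\bsg$, both $\rho_{\bsg}(P)$ and $\rho_{\bsg,T}(P)$ are at most $4b^{t+\kappa+2d+1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $b$ be a prime and $d\ge1$. There is a digital $(t,d)$-sequence over $\FF_b$ with the properties {\normalfont(i)--(iii)}, where $t=0$ if $d\le b$, and $t=O_b(d)$ in general. In particular, for every $2\le s\le b+1$ there is a family of digital $(0,m,s)$-nets with property {\normalfont(ii)}.
\end{corollary}

\begin{proof}
For $d\le b$, use the Faure sequence. By \cite{EHKPWZ}, there is a constant $a_b>0$ such that for every $g$ some curve of genus $g$ over $\FF_b$ has at least $a_bg$ rational points. Taking $g=\lceil(d+1)/a_b\rceil$ and places of degree one gives $t=g$.
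\end{proof}

The idea of the proof of Theorem~\ref{thm:main} is as follows. The difference of two indices corresponds to a nonzero function $f\in K$. The product formula prevents $f$ from being very close to $0$ at all the places $\pp_j$, and this is the source of Levin's admissibility. A carry word says instead that $f$ is close to a nonzero target at $\pp_j$. Scrambling lets us choose these targets freely, apart from their leading terms. We therefore need targets that are as hard to approximate as $0$ is.

\subsection{A Diophantine inequality}

Let $S=\{\pp_0,\dots,\pp_d\}$. Let $\OO_S$ be the ring of functions with no pole outside $S$, and let $E=\OO_S^\times$. An element $x\in K_\pp$ is a \emph{principal unit} at $\pp$ if $|x-1|_\pp<1$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The product $\prod_{\pp\in S}|x|_\pp$ equals $1$ on $E$ and is at least $1$ on $\OO_S\setminus\{0\}$. By clearing denominators, it has a positive lower bound on the nonzero elements of any finitely generated $\OO_S$-module $M\subset K$.
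\item[(F2)] Every divisor of degree zero has a positive multiple that is principal. The group $E$ is finitely generated of rank $d$, and $\OO_S$ is a finitely generated $\FF_b$-algebra.
\item[(F3)] Let $R$ be a power of $b$, and let $\pi\in K$ be a local parameter at some place. Then $\pi,\pi^2,\dots,\pi^R$ is a basis of $K$ over the subfield $K^R$ of $R$-th powers.
\item[(F4)] Let $x$ be a principal unit at $\pp$. If $b\nmid H$, then $x$ is the $H$-th power of a principal unit. If $R$ is a power of $b$, then $v_\pp(x^R-1)=Rv_\pp(x-1)\ge R$.
\end{enumerate}

\begin{proposition}\label{prop:dioph}
Let $T\subset K^\times$ be a nonempty finite set. There are principal units $\alpha_\pp\in K_\pp$, $\pp\in S$, and a constant $c_*>0$ such that
\[ \prod_{\pp\in S}|f-\tau_\pp\alpha_\pp|_\pp\ge c_* \]
for all nonzero $f\in\OO_S$ and all choices of $\tau_\pp\in TE\cup\{0\}$.
\end{proposition}

We first treat a nonzero target at a single place. Instead of one target that works for all shapes, we find a finite list of targets such that, for each shape, at least one of them works. It is essential that this list does not depend on the module $M$ below.

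\begin{lemma}\label{lem:list}
For each $\pp\in S$ there is a finite set $\Lambda_\pp$ of principal units at $\pp$, containing $1$, with the following property. For every finitely generated $\OO_S$-module $M\subset K$ and every $\theta\in K\setminus M$, there is $\mu>0$ such that, whenever $u\in E$ and positive real numbers $r_\qq$, $\qq\in S$, satisfy
\[ \prod_{\qq\in S}r_\qq\le\mu\qquad\text{and}\qquad r_\pp\le\mu|u|_\pp, \]
there is some $\lambda\in\Lambda_\pp$ for which the system
\begin{equation}\label{eq:system}
|y-\theta u\lambda|_\pp\le r_\pp,\qquad |y|_\qq\le r_\qq\quad(\qq\in S\setminus\{\pp\})
\end{equation}
has no solution $y\in M$.
\end{lemma}

\begin{proof}
Let $\qq_1,\dots,\qq_d$ be the places of $S$ other than $\pp$. By (F2) there are $\omega_1,\dots,\omega_d\in E$ such that $\qq_i$ is the only zero and $\pp$ is the only pole of $\omega_i$. After replacing them by powers, we may assume that they have a common pole order $e$ at $\pp$. After raising all of them to the power $b^{\deg\pp}-1$ and renaming $e$, we may also assume that the quotients $\eta_i=\omega_i/\omega_1$ are principal units at $\pp$.

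The $\omega_i$ are multiplicatively independent, so they generate a subgroup of finite index in $E$. Let $E_0$ be a finite set of coset representatives. Fix an integer $H\ge4bde$ with $b\nmid H$, let $\xi_i\in K_\pp$ be a principal unit with $\xi_i^H=\eta_i$, and set
\[ \Lambda_\pp=\Bigl\{\,\prod_{i=2}^d\xi_i^{l_i}\ :\ 0\le l_i<H\Bigr\}. \]

\emph{Step 1.} We show that there is a constant $B$ with the following property. For every $u\in E$ with $|u|_\pp$ sufficiently large, there are $\lambda\in\Lambda_\pp$ and $u'\in E$ such that
\begin{equation}\label{eq:replace}
|u\lambda-u'|_\pp\le B/|u|_\pp,\qquad |u'|_{\qq_i}\le B\quad(1\le i\le d).
\end{equation}
Write $u=u_0\,\omega_1^n\prod_{i\ge2}\eta_i^{k_i}$ with $u_0\in E_0$ and integers $n,k_i$. Then $v_\pp(u)=v_\pp(u_0)-ne$, so we may assume that $n\ge2d$. Let $R$ be the power of $b$ with $2ne\le R<2bne$. Let $a_i\in\{0,\dots,R-1\}$ be the residue of $Hk_i$ modulo $R$, and put
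\[ k_i'=\lceil a_i/H\rceil,\qquad l_i=Hk_i'-a_i\in\{0,\dots,H-1\}. \]
Then
\begin{equation}\label{eq:exponents}
Hk_i+l_i\equiv Hk_i'\pmod R,\qquad 0\le k_i'\le\frac RH+1\le\frac n{2d}+1\le\frac nd.
\end{equation}
Take $\lambda=\prod_{i\ge2}\xi_i^{l_i}$ and
\[ u'=u_0\,\omega_1^n\prod_{i\ge2}\eta_i^{k_i'}=u_0\,\omega_1^{\,n-k_2'-\dots-k_d'}\prod_{i\ge2}\omega_i^{k_i'}. \]
All exponents in the last expression are nonnegative, so $|u'|_{\qq_i}\le|u_0|_{\qq_i}$ for every $i$. By the congruence in \eqref{eq:exponents}, $u\lambda/u'$ is the $R$-th power of a principal unit. Hence (F4) gives
\[ v_\pp(u\lambda-u')\ge v_\pp(u_0)-ne+R\ge v_\pp(u_0)+ne=2v_\pp(u_0)-v_\pp(u). \]
Since $E_0$ is finite, \eqref{eq:replace} follows.

\emph{Step 2.} Let $M$ and $\theta$ be given. By (F1) there is $\delta>0$ such that no nonzero $x\in M+\theta\OO_S$ satisfies
\begin{equation}\label{eq:small}
|x|_\pp\le\delta,\qquad|x|_{\qq_i}\le\max(1,B|\theta|_{\qq_i})\quad(1\le i\le d).
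\end{equation}
Choose $B'\ge B|\theta|_\pp/\delta$ so large that Step~1 applies whenever $|u|_\pp\ge B'$. For such $u$, take $\lambda$ and $u'$ as in \eqref{eq:replace}. We claim that no $y\in M$ satisfies
\begin{equation}\label{eq:normalized}
|y-\theta u\lambda|_\pp\le\delta,\qquad|y|_{\qq_i}\le1\quad(1\le i\le d).
\end{equation}
Indeed, for such a $y$ the element $x=y-\theta u'$ would satisfy \eqref{eq:small}, by the ultrametric inequality. So $x=0$ and $\theta=y/u'\in M$, a contradiction.

\emph{Step 3.} We reduce \eqref{eq:system} to \eqref{eq:normalized} by dividing by a unit. For $\omega=\omega_1^n\prod_{i\ge2}\eta_i^{k_i}$ we have $|\omega|_\pp=|\omega_1|_\pp^n$, and $|\omega|_{\qq_i}=|\omega_i|_{\qq_i}^{k_i}$ for $i\ge2$. So there is a constant $D$, depending only on the $\omega_i$, such that we can always arrange
\[ r_\pp/\delta\le|\omega|_\pp\le Dr_\pp/\delta,\qquad r_{\qq_i}\le|\omega|_{\qq_i}\le Dr_{\qq_i}\quad(2\le i\le d). \]
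Put $\mu=\min\{\delta D^{-d},\delta/(DB')\}$. By (F1) and the hypotheses on the $r_\qq$,
\[ |\omega|_{\qq_1}\ge\frac{\delta\,r_{\qq_1}}{D^d\prod_{\qq\in S}r_\qq}\ge r_{\qq_1},\qquad
|u/\omega|_\pp\ge\frac{\delta|u|_\pp}{Dr_\pp}\ge B'. \]
Let $\lambda$ be the element that Step~2 assigns to $u/\omega$. If $y\in M$ solved \eqref{eq:system}, then $y/\omega\in M$ would solve \eqref{eq:normalized} with $u/\omega$ in place of $u$. This is impossible.
\end{proof}

To prove the proposition, we regard $K$ as a vector space over a subfield $K^R$ and store the members of all the lists in independent directions. Each member can then be recovered by a projection. These projections are Cartier-type operators, as in the proof of Christol's theorem \cite{Ch79}.

\begin{proof}[Proof of Proposition~\ref{prop:dioph}]
Let $I=\{(\pp,\lambda):\pp\in S,\ \lambda\in\Lambda_\pp\}$, and fix a power $R$ of $b$ with $R\ge|I|$. The group $E^R$ of $R$-th powers has finite index in $E$, so there is a finite set $T'\subset K^\times$ with $TE\subset T'E^R$.

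\emph{Step 1: the directions.} We choose $\beta_{\pp,\lambda}\in K$ for $(\pp,\lambda)\in I$ such that
\begin{enumerate}
\item[(a)] $|\beta_{\pp,1}-1|_\pp<1$, and $|\beta_{\pp,\lambda}|_\pp<1$ for $\lambda\ne1$;
\item[(b)] for every $\sigma=(\sigma_\pp)_{\pp\in S}$ with entries in $T'$, the $|I|$ elements $\sigma_\pp\beta_{\pp,\lambda}$ are linearly independent over $K^R$.
\end{enumerate}
We do this one element at a time. Since $|I|\le R=[K:K^R]$, condition (b) only requires the next element $\beta_{\pp,\lambda}$ to avoid finitely many proper $K^R$-subspaces of $K$. Let $\pi\in K$ be a local parameter at $\pp$. Put $a=1$ if $\lambda=1$, and $a=0$ otherwise. The candidates
\[ a+\sum_{i=1}^R s^{Ri}\pi^i,\qquad s\in\FF_b[\pi], \]
all satisfy (a). By (F3), the value of a nonzero $K^R$-linear form at such a candidate is a nonconstant polynomial in $s^R$. So each proper subspace excludes only finitely many $s$, and a suitable candidate exists.

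\emph{Step 2: the projections.} For each $\sigma$ and each $(\pp,\lambda)\in I$, choose a $K^R$-linear form $K\to K^R$ that takes the value $1$ at $\sigma_\pp\beta_{\pp,\lambda}$ and vanishes at the other elements in (b). Taking the $R$-th root of its values gives an additive map $\phi=\phi_{\sigma,\pp,\lambda}\colon K\to K$ with
\begin{equation}\label{eq:semilinear}
\phi(s^Rx)=s\,\phi(x)\qquad(s,x\in K).
\end{equation}
We have chosen finitely many maps in all. By (F2), $\OO_S$ is a finitely generated module over its subring of $R$-th powers. So by \eqref{eq:semilinear} there is one finitely generated $\OO_S$-module $M\subset K$ that contains $\phi(\OO_S)$ for all these maps.

Next let $\qq\in S$, let $\pi\in K$ be a local parameter at $\qq$, and write $x\in K$ as $x=\sum_{i=1}^Rx_i^R\pi^i$. The nonzero terms have distinct valuations, so $|x_i|_\qq^R|\pi|_\qq^i\le|x|_\qq$. Moreover, $\phi(x)=\sum_ix_i\phi(\pi^i)$. Hence there is a constant $A$ such that
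\begin{equation}\label{eq:continuous}
|\phi(x)|_\qq\le A|x|_\qq^{1/R}
\end{equation}
for all our maps $\phi$, all $\qq\in S$ and all $x\in K$. Each $\phi$ therefore extends by continuity to an additive map of $K_\qq$, on which \eqref{eq:semilinear} and \eqref{eq:continuous} remain valid.

\emph{Step 3: the elements $\alpha_\pp$.} The elements of $M$ have bounded pole order at any fixed place outside $S$. By weak approximation we can therefore choose, for each $\pp\in S$, an element $\theta_\pp\in K\setminus M$ that is a principal unit at $\pp$. Define
\[ \alpha_\pp=\sum_{\lambda\in\Lambda_\pp}(\theta_\pp\lambda)^R\beta_{\pp,\lambda}\in K_\pp. \]
This is a principal unit by (a). Let $\mu$ be the least of the constants that Lemma~\ref{lem:list} gives for $M$ and $\theta_\pp$, $\pp\in S$.

\emph{Step 4: the inequality.} Let $f$ and $(\tau_\pp)_{\pp\in S}$ be given. Write $\tau_\pp=\sigma_\pp u_\pp^R$ with $\sigma_\pp\in T'$ and $u_\pp\in E\cup\{0\}$. Let $r_\pp$ be any positive numbers with
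\[ |f-\tau_\pp\alpha_\pp|_\pp\le(r_\pp/A)^R\qquad(\pp\in S). \]
It suffices to bound $\prod_\pp r_\pp$ below by a positive constant.

Suppose first that $r_\pp>\mu|u_\pp|_\pp$ for all $\pp\in S$. Then $|\tau_\pp\alpha_\pp|_\pp\le|\sigma_\pp|_\pp(r_\pp/\mu)^R$. As $T'$ is finite, it follows that $|f|_\pp\le A'r_\pp^R$ for a constant $A'$. Since $\prod_\pp|f|_\pp\ge1$ by (F1), we obtain the required bound.

Otherwise $r_\pp\le\mu|u_\pp|_\pp$ for some $\pp$, and in particular $u_\pp\in E$. Let $\lambda\in\Lambda_\pp$ and $\phi=\phi_{\sigma,\pp,\lambda}$. In $K_\qq$ we have
\[ \phi(\tau_\qq\alpha_\qq)=\sum_{\lambda'\in\Lambda_\qq}\theta_\qq u_\qq\lambda'\,\phi(\sigma_\qq\beta_{\qq,\lambda'})
=\begin{cases}\theta_\pp u_\pp\lambda&\text{if }\qq=\pp,\\0&\text{if }\qq\ne\pp.\end{cases} \]
Apply \eqref{eq:continuous} to $f-\tau_\qq\alpha_\qq$ for each $\qq\in S$. We find that $y=\phi(f)\in M$ solves \eqref{eq:system} with $\theta=\theta_\pp$ and $u=u_\pp$. This holds for every $\lambda\in\Lambda_\pp$, so Lemma~\ref{lem:list} forces $\prod_\qq r_\qq>\mu$.
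\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:criterion} and~\ref{lem:mesh}(i), only the carry condition has to be proved.

For each $\pp\in S$, the group $E$ contains an element of nonzero valuation at $\pp$, and the residue field is finite. So $E$ and the principal units generate a subgroup of finite index in $K_\pp^\times$. As $K$ is dense in $K_\pp$, there is a finite set $T\subset K^\times$ that represents all its cosets, for all $\pp\in S$. Take $\alpha_\pp$ and $c_*$ from Proposition~\ref{prop:dioph}, and put $\Omega_j=TE\alpha_{\pp_j}$. This set is stable under multiplication by $\FF_b^\times$, and
\begin{equation}\label{eq:leading}
\text{for each }x\in K_{\pp_j}^\times\text{ there is }\psi\in\Omega_j\text{ with }|\psi-x|_{\pp_j}<|x|_{\pp_j}.
\end{equation}

\emph{The matrices $L_j$.} Let $1\le j\le d$ and $a\ge1$, and put $k=\lceil a/e_j\rceil$. Write $\vec\ell_j(x)=(\ell_{j,i}(x))_{i\ge1}$. Choose $x\in\OO_j$ such that the first $ke_j$ entries of $\vec\ell_j(x)$ form the $a$-th unit vector. Then $v_{\pp_j}(x)=k-1$. By \eqref{eq:leading} there is $\psi_{j,a}\in\Omega_j$ with $\psi_{j,a}\equiv x\pmod{\mm_j^k}$.

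The matrix $\Psi_j$ with columns $\vec\ell_j(\psi_{j,a})$, $a\ge1$, is thus lower triangular with unit diagonal. Let $\Sigma$ be the lower triangular matrix whose entries on and below the diagonal all equal $1$, and put $L_j=\Sigma\Psi_j^{-1}$. Then
\begin{equation}\label{eq:targets}
L_j\vec\ell_j(\psi_{j,a})=(\underbrace{0,\dots,0}_{a-1},1,1,\dots)^\top.
\end{equation}

\emph{The matrix $U$.} For $a\ge0$, use \eqref{eq:leading} to choose $\psi_{0,a}\in\Omega_0$ such that $\psi_{0,a}-w_a$ has pole order less than $\nu_a$ at $\pp_0$. As long as the pole order of the remainder is at least $2g$, we can lower it by subtracting a multiple of some $w_r$ with $r<a$. This uses \eqref{eq:gap} and $\deg\pp_0=1$. We obtain
\[ W_a\in w_a+\operatorname{span}(w_0,\dots,w_{a-1})\qquad\text{with}\qquad|\psi_{0,a}-W_a|_{\pp_0}\le b^{2g}. \]
Put $W_{-1}=0$. Let $U$ be the matrix whose column $a$ lists the coordinates of $W_a-W_{a-1}$ in the basis $(w_r)$. It is upper triangular with unit diagonal.

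\emph{The carry condition.} Let $m$, $\vec z$ and $c_0,\dots,c_d$ satisfy the hypotheses of Definition~\ref{def:carry} for the matrices $L_jC_jU$. The function
\[ f=\sum_{r=0}^{m-1}z_r(W_r-W_{r-1}) \]
is a nonzero element of $\OO_S$, and $L_jC_jU\vec z=L_j\vec\ell_j(f)$.

Let $j\ge1$. By \eqref{eq:targets} there are $\varepsilon_j\in\FF_b$ and $a_j\ge1$ such that the first $c_j$ entries of $L_j\vec\ell_j(f-\varepsilon_j\psi_{j,a_j})$ vanish. Since $L_j$ is nonsingular and lower triangular, the same holds without the factor $L_j$. Hence
\[ |f-\varepsilon_j\psi_{j,a_j}|_{\pp_j}\le b^{-e_j\lfloor c_j/e_j\rfloor}\le b^{e_j-1-c_j}. \]

For $j=0$, put $k=m-c_0$. There are $\varepsilon_0\in\FF_b$ and $a_0\ge k$ such that $z_r=\varepsilon_0$ for $k\le r\le a_0$ and $z_r=0$ for $r>a_0$. By telescoping, $f-\varepsilon_0W_{a_0}$ lies in the span of $w_0,\dots,w_{k-1}$. So \eqref{eq:gap} gives
\[ |f-\varepsilon_0\psi_{0,a_0}|_{\pp_0}\le\max(b^{k-1+g},b^{2g})\le b^{m-c_0+2g}. \]

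Each $\varepsilon_j\psi_{j,a_j}$ lies in $\Omega_j\cup\{0\}$. Multiplying the $d+1$ estimates and applying Proposition~\ref{prop:dioph}, we get
\[ c_0+\dots+c_d\le m+2g+\sum_{j=1}^d(e_j-1)+\log_b(1/c_*). \]
This is the carry condition, with a parameter that depends only on $K$ and $S$.
\end{proof}

\begin{remark}
Dick's higher order sequences \cite{D08} are obtained from a digital sequence in dimension $ad$ by interlacing the digits of $a$ coordinates at a time. Every subsequence of a carry word is a carry word. So a carry word of length $k$ at the start of an interlaced coordinate splits into $a$ initial carry words of total length $k$. Interlacing therefore preserves the carry condition, with the same $\kappa$. By Theorem~\ref{thm:main}, hyperbolically separated digital sequences of every order exist in every dimension.
\end{remark}

\section{Sequences that no linear scrambling separates}\label{sec:negative}

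The proof above uses the Frobenius map in an essential way. We now show that the $(t,d)$-property alone would not suffice.

\begin{theorem}\label{thm:negative}
For every prime $b\ge3$ there is a digital $(0,2)$-sequence over $\FF_b$ such that each of its linear scramblings, under each digital shift, satisfies
\[ \inf_{m\ge1}\ b^m\min_{0\le n<n'<b^m}|x_{n,1}-x_{n',1}|\,|x_{n,2}-x_{n',2}|=0. \]
\end{theorem}

None of these scramblings is hyperbolically separated. By Lemma~\ref{lem:mesh}(ii), the mesh ratios of their initial segments are not bounded uniformly in the weights either.

\begin{proof}
Let $V$ be the space of finitely supported vectors $(z_0,z_1,\dots)^\top$ over $\FF_b$. Let $\mathcal B$ be the set of infinite lower bidiagonal matrices with unit diagonal and with all subdiagonal entries nonzero. For $B_0,B_1,\ldots\in\mathcal B$, to be chosen below, put $M_0=I$ and $M_k=B_0\cdots B_{k-1}$. Multiplication by an element of $\mathcal B$ keeps the first nonzero position of a nonzero vector in $V$, and increases its last nonzero position by one.

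Let $\vec v_k=M_k(1,0,0,\dots)^\top$. Its last nonzero position is $k$, so the matrix with columns $\vec v_0,\vec v_1,\dots$ is nonsingular and upper triangular. Let $C_2$ be its inverse, and let $C_1=I$.

These matrices generate a $(0,2)$-sequence. Indeed, the first $k$ entries of $C_2\vec z$ vanish exactly when $\vec z$ lies in the span of $\vec v_k,\vec v_{k+1},\dots$, and this span is contained in $M_kV$. The first and last nonzero positions of a nonzero vector in $M_kV$ differ by at least $k$. So such a vector cannot be supported in $\{m-k,\dots,m-1\}$. This is the required linear independence for $(c_1,c_2)=(m-k,k)$.

We now choose the $B_k$. Let $G_a$ be the group of $a\times a$ lower triangular matrices over $\FF_b$ with unit diagonal. It is a finite $b$-group, and taking the subdiagonal identifies its abelianization with $\FF_b^{a-1}$. Since $b\ge3$, the vectors without zero entries span $\FF_b^{a-1}$. By the Burnside basis theorem, the upper left $a\times a$ blocks of the matrices in $\mathcal B$ generate $G_a$. As $G_a$ is finite, they also generate it as a semigroup. Treating the countably many pairs $(a,G)$ with $G\in G_a$ in turn, we can therefore arrange that each such $G$ is the upper left block of some $M_k$ with $k\ge a$. In particular, every vector in $\FF_b^a$ with nonzero first entry is the initial part of a multiple of some $\vec v_k$ with $k\ge a$.

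Consider a scrambling $(L_1U,L_2C_2U)$ with any digital shift, and let $a\ge1$. The vector $L_1^{-1}(1,1,\dots)^\top$ has nonzero first entry. Hence there is a multiple $\vec v$ of some $\vec v_k$, $k\ge a$, such that $L_1\vec v$ begins with $a$ ones. Moreover, $L_2C_2\vec v$ begins with $k$ zeros.

Put $m=k+1$. Choose $n<b^m$ such that the first $a$ digits of $x_{n,1}$ are $(0,b-1,\dots,b-1)$, and define $n'<b^m$ by $\vec n\,'=\vec n+U^{-1}\vec v$. Then the first $a$ digits of $x_{n',1}$ are $(1,0,\dots,0)$, while $x_{n,2}$ and $x_{n',2}$ share their first $k$ digits. Therefore
\[ b^m|x_{n,1}-x_{n',1}|\,|x_{n,2}-x_{n',2}|\le b^{k+1}\cdot2b^{-a}\cdot b^{-k}=2b^{1-a}. \]
Since $a$ is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}
Every digital $(0,2)$-sequence over $\FF_b$ has a hyperbolically separated linear scrambling if and only if $b=2$.
\end{corollary}

\begin{proof}
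Hofer and Suzuki \cite{HS19} proved that every digital $(0,2)$-sequence over $\FF_2$ is a linear scrambling of the two-dimensional Sobol' sequence. Linear scramblings can be composed and inverted, so Theorem~\ref{thm:main} settles the case $b=2$. Theorem~\ref{thm:negative} settles the odd primes.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} has the optimal order in $m$, since a set of $b^m$ points cannot be $\bsc$-separated when $c_0+\dots+c_d<m$. Its dependence on the dimension is poor. The lists $\Lambda_\pp$ are indexed by $H^{d-1}$ exponent vectors with $H\ge4bd$, and their sizes enter $\kappa$ through $R$. We do not know whether the carry condition can be met with $\kappa=O(d)$, or even with $\kappa$ polynomial in $d$.
\end{remark}

\end{document}
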